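\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{con}[prop]{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Truncated Riesz Transforms with Measurable Coefficients]{Invertibility and Approximation for Truncated Riesz Transforms with Measurable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"uland proved logarithmic stability and quantitative approximation estimates for the truncated Riesz transforms of divergence form operators with regular coefficients, with an unspecified exponent. We show that these estimates hold for all bounded measurable elliptic coefficients if and only if the dimension is at most two. In the plane we obtain the exponent $3$, and we show that no exponent below $2$ works for all coefficients. On the line, and for Lipschitz coefficients in every dimension, we obtain the exponent $1$, which is optimal for every operator and every pair of sets.
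\end{abstract}

\maketitle

\section{Introduction}

This article concerns the inversion of truncated Riesz transforms whose underlying operator has rough coefficients. Let $a$ be a measurable, real, symmetric matrix field on $\R^n$ with $K^{-1}\Id\le a\le K\Id$, and put
\[
L:=-\dv(a\nabla\,\cdot\,),\qquad R^a:=\nabla L^{-1/2}.
\]
Up to normalization, $R^a$ is the generalized Riesz transform of \cite[Section 4]{Rue17}. For $a=\Id$ it is the vector of classical Riesz transforms, or the Hilbert transform if $n=1$. Throughout, $\Omega_1,\Omega_2\subset\R^n$ are non-empty, bounded, open Lipschitz sets with disjoint closures, and functions on these sets are extended by zero. We address the following question:
\begin{itemize}
\item[Q:] \emph{How regular must $a$ be for $R^ag|_{\Omega_1}$ to determine a function $g$ on $\Omega_2$, and how stable is the reconstruction?}
\end{itemize}
Stability is measured by the exponent $\sigma$ in the estimate
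\begin{equation}\label{eq:main}
\|g\|_{H^1(\Omega_2)}\le \exp\left(C\,\frac{\|g\|_{H^1(\Omega_2)}^{\sigma}}{\|g\|_{L^2(\Omega_2)}^{\sigma}}\right)\|R^ag\|_{L^2(\Omega_1)},\qquad g\in H^1(\Omega_2)\setminus\{0\}.
\end{equation}
The closest earlier results are as follows.
\begin{itemize}
\item[(a)] For the Hilbert transform, Alaifari, Pierce and Steinerberger \cite{APS16} proved \eqref{eq:main} with the sharp exponent $\sigma=1$. Another proof is given in \cite{GFR20}.
\item[(b)] R\"uland \cite[Propositions 1.1, 3.4, 4.1]{Rue17} proved \eqref{eq:main} and a dual approximation estimate in all dimensions, for smooth (or $C^{1,1}$) coefficients and some $\sigma>0$. Her proof uses three balls inequalities for the extension operator $\p_t^2-L$. For the fractional Laplacian see \cite{RS20}.
\item[(c)] Planar equations with measurable coefficients and real scalar potentials have the unique continuation property \cite{Ale12}. Quantitative results for real potentials and the planar Laplacian can be found in \cite{KSW15}, \cite{LMNN20}. These do not apply to the extension operator, which for $n=2$ acts in three variables.
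\end{itemize}

\subsection{Main results and ideas}
We remove all regularity assumptions on $a$ in the dimensions where this is possible.

\subsubsection{Quantitative almost invertibility}

\begin{prop}[Quantitative unique continuation]\label{prop:UCP}
Estimate \eqref{eq:main} holds
\begin{itemize}
\item[(i)] with $\sigma=3$, if $n=2$ and $a$ is merely measurable,
\item[(ii)] with $\sigma=1$, if $n=1$ and $a$ is merely measurable, or if $n$ is arbitrary and $a$ is Lipschitz.
\end{itemize}
The constant $C$ depends only on $n,K,\Omega_1,\Omega_2$ and, in the last case, on the Lipschitz constant of $a$.
\end{prop}

Part (i) is the main result. Part (ii) is much easier and comes out of the same reduction.

\subsubsection{Quantitative approximation properties}
The same exponents bound the cost of approximation by the adjoint $(R^a)^*$.

\begin{prop}\label{prop:approx}
In each case of Proposition \ref{prop:UCP}, for every $h\in H^1(\Omega_2)$ and $\epsilon>0$ there is $f\in L^2(\Omega_1;\R^n)$ with
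\[
\|h-(R^a)^*f\|_{L^2(\Omega_2)}\le\epsilon,\qquad
\|f\|_{L^2(\Omega_1)}\le e^{C(1+\|h\|_{H^1(\Omega_2)}/\epsilon)^{\sigma}}\|h\|_{L^2(\Omega_2)}.
\]
\end{prop}

\subsubsection{Optimality}

\begin{prop}\label{prop:opt}
For every pair $\Omega_1,\Omega_2$ the following holds.
\begin{itemize}
\item[(a)] For every $n$ and every $a$, estimate \eqref{eq:main} fails for all $\sigma<1$.
\item[(b)] If $n=2$ and $\sigma<2$, there is a bounded, measurable, uniformly elliptic $a$ for which \eqref{eq:main} fails.
\item[(c)] If $n\ge3$, there is an $a$, H\"older continuous of every order below one, such that $R^ag=0$ in $\Omega_1$ for some non-zero $g\in C_c^\infty(\Omega_2)$.
\end{itemize}
In each case the conclusion of Proposition \ref{prop:approx} fails as well.
\end{prop}

Let us comment on these statements:
\begin{itemize}
\item Estimate \eqref{eq:main} holds for all measurable coefficients, with some exponent, exactly when $n\le2$. Part (c) is a direct consequence of an example of Filonov \cite{Fil01}.
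\item In the plane, rough coefficients make the inversion strictly less stable than Lipschitz ones. The best exponent valid for all measurable $a$ lies in $[2,3]$. We have not been able to close this gap.
\end{itemize}

\subsubsection{Main ideas}
As in Masuda's work on anti-locality \cite{Mas72}, finite speed of propagation shows that the data control $e^{-T\sqrt L}g$ on a small ball. In the plane we avoid three-dimensional unique continuation by collecting the $T$-derivatives of this function into one vector $v$, which essentially satisfies $|Lv|\le\lambda|v|$. Quasiconformal methods do not apply directly to such systems. We therefore project $v$ onto a Gaussian random direction. An argument of Kac--Rice type \cite{AW09} shows that the projection has on average $O(\lambda)$ closed level curves. A planar counting argument, modelled on area bounds for geodesic discs \cite{Har64}, then limits its rate of decay. Nodal geometry was used for scalar real potentials in \cite{LMNN20}.

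The example in Proposition \ref{prop:opt}(b) concentrates along a snowflake curve. It imitates the tunnelling of eigenfunctions of Grushin operators, cf.\ \cite{LL22}.

\subsection{Organization of the article}
Section \ref{sec:Riesz} derives Propositions \ref{prop:UCP} and \ref{prop:approx} from a planar propagation of smallness estimate. That estimate is proved in Section \ref{sec:plane}. Section \ref{sec:opt} contains the examples.

\section{Quantitative Estimates for the Truncated Riesz Transforms}\label{sec:Riesz}

\begin{con}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\R^n)$, and $\Pi_\mu:=1_{[0,\mu)}(\sqrt L)$. It suffices to treat real $g$ and $h$. After rescaling, $\Omega_1\cup\Omega_2\subset B_1$. We fix a ball $\omega$ whose concentric triple $3\omega$ lies in $\Omega_1$.
\end{con}

\subsection{Realization through the wave equation}
The operator $L$ is self-adjoint, non-negative and injective, and $\|\sqrt L\psi\|=\|a^{1/2}\nabla\psi\|$ on $H^1(\R^n)$. Hence $R^a\sqrt L\psi=\nabla\psi$ defines $R^a$ on $L^2(\R^n)$, and $a^{1/2}R^a$ is an isometry. The operators $\cos(t\sqrt L)$ and $L^{-1/2}\sin(t\sqrt L)$ enlarge supports by at most $\sqrt K|t|$, cf.\ \cite{Sik04}.

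\begin{lem}\label{lem:wave}
Let $g\in L^2(\Omega_2)$ with $\|g\|=1$, and put $\delta:=K^{-1/2}\|R^ag\|_{L^2(\Omega_1)}\le1$. Then
\[
\|e^{-z\sqrt L}g\|_{L^2(2\omega)}\le K\delta^{c/T}\qquad\text{for }T\ge1\text{ and }z\in\mathbb C\text{ with }|z-T|\le T/2 .
\]
\end{lem}

\begin{proof}
Let $\varphi\in L^2(2\omega)$ with $\|\varphi\|=1$, and let $|t|\le t_0$ with $t_0$ small. Then $(\cos(t\sqrt L)g,\varphi)=0$, and $\psi:=L^{-1/2}\sin(t\sqrt L)\varphi$ is supported in $\Omega_1$. Thus
\[
|(\sin(t\sqrt L)g,\varphi)|=|(g,\sqrt L\psi)|=|(aR^ag,\nabla\psi)|\le K\delta .
\]
The holomorphic function $z\mapsto(e^{-z\sqrt L}g,\varphi)$ is therefore bounded by $1$ in the right half-plane and by $K\delta$ on $i[-t_0,t_0]$. Seen from the points $z$ in question, this segment has harmonic measure at least $c/T$. The two-constants theorem gives the claim.
\end{proof}

The next lemma allows us to work with smooth coefficients.

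\begin{lem}\label{lem:limit}
Let $a_j\to a$ a.e., with a common ellipticity constant. Then, for $g\in L^2(\R^n)$, we have $R^{a_j}g\to R^ag$ in $L^2$ and $\|\Pi_\mu g\|\le\liminf_j\|1_{[0,\mu)}(\sqrt{L_j})g\|$.
\end{lem}

\begin{proof}
By the energy estimate, the resolvents $(L_j+1)^{-1}:L^2\to H^1$ are uniformly bounded and converge strongly. Hence $\phi(L_j)\to\phi(L)$ strongly for bounded continuous $\phi$, which gives the second claim. For $\phi\in C_c(0,\infty)$ put $\tilde\phi(s)=(s+1)s^{-1/2}\phi(s)$. Then
\[
R^{a_j}\phi(L_j)g=\nabla(L_j+1)^{-1}\tilde\phi(L_j)g\to R^a\phi(L)g .
\]
The remainder is bounded by $\sqrt K\|(1-\phi)(L_j)g\|$. Its limit $\sqrt K\|(1-\phi)(L)g\|$ is arbitrarily small for suitable $\phi$.
\end{proof}

\subsection{Propagation of smallness}
The planar case rests on the following result, which is proved in Section \ref{sec:plane}.

\begin{prop}\label{prop:small}
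Let $n=2$, and let $a$ be smooth and equal to $\Id$ outside a compact set. There are $C,\alpha>0$, depending only on $K$ and $\omega$, with the following property. If $\lambda\ge1$, $\theta\in(0,1)$, and $v\in C^\infty(\R^2;\R^M)$ satisfies
\[
|v|\le1\ \text{ and }\ |Lv|\le\lambda(|v|+\theta)\ \text{ in }\R^2,\qquad |v|\le\theta\ \text{ in }\omega,
\]
then $\sup_{B_1}|v|\le e^{C\lambda}\theta^\alpha$.
\end{prop}

It is essential that the constants do not depend on $M$. We now recover the low frequencies of $g$ from the data.

\begin{prop}\label{prop:low}
In each case of Proposition \ref{prop:UCP}, for all $g\in L^2(\Omega_2)$ and $\mu\ge1$,
\[
\|\Pi_\mu g\|\le e^{C\mu^\sigma}\|R^ag\|_{L^2(\Omega_1)}+e^{-\mu}\|g\| .
\]
\end{prop}

\begin{proof}
Let $\|g\|=1$ and let $\delta$ be as in Lemma \ref{lem:wave}. It suffices to find $C'$ such that $\delta\le e^{-C'\mu^\sigma}$ implies $\|\Pi_\mu g\|\le e^{-\mu}$. Since $e^{-T\sqrt L}$ is a positive operator and $g$ is supported in $B_1$,
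\begin{equation}\label{eq:pos}
\|\Pi_\mu g\|^2\le e^{T\mu}(e^{-T\sqrt L}g,g)\le e^{T\mu}\|e^{-T\sqrt L}g\|_{L^2(B_1)}.
\end{equation}

\emph{Case (ii).} The function $u(\cdot,t)=e^{-t\sqrt L}g$ solves $\p_t^2u-Lu=0$. Its $L^2$ norm is at most $2$ on $\R^n\times(0,4)$ and at most $K\delta^c$ on $2\omega\times(1,2)$. H\"older propagation of smallness in the interior holds for divergence form equations with Lipschitz coefficients, and in two variables also with measurable ones \cite[Section 5]{ARRV09}. Hence $\|u\|_{L^2(B_1\times(1,2))}\le C\delta^{c'}$. Integrating \eqref{eq:pos} over $T\in(1,2)$ yields $\|\Pi_\mu g\|^2\le Ce^{2\mu}\delta^{c'}$, which suffices.

\emph{Case (i).} By Lemma \ref{lem:limit} we may assume that $a$ is as in Proposition \ref{prop:small}. Put
\[
\nu:=2\mu/\alpha,\qquad M:=\lceil C''\mu^2\rceil,\qquad T:=2(M+1)/\nu,
\]
where $C''$ is large and $\alpha\le1$ is taken from Proposition \ref{prop:small}. For $0\le j\le M+1$ define the smooth functions $v_j:=\nu^{-2j}L^je^{-T\sqrt L}g$. Then $Lv_j=\nu^2v_{j+1}$. The spectral theorem gives
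\[
\|v_j\|\le\Big(\frac{2j}{eT\nu}\Big)^{2j}\le e^{-2j}.
\]
Since $v_j=\nu^{-2j}\p_T^{2j}e^{-T\sqrt L}g$, Lemma \ref{lem:wave} and Cauchy's estimate give
\[
\|v_j\|_{L^2(2\omega)}\le K(2j)!\Big(\frac2{T\nu}\Big)^{2j}\delta^{c/T}\le K4^j\delta^{c/T}.
\]
We have $TM\le C\mu^3$. So if $\delta\le e^{-C'\mu^3}$ with $C'$ large, the last expression is at most $e^{-2M-j}$.

In the plane, $\sup_B|f|\le C(\|f\|_{L^2(2B)}+\|Lf\|_{L^2(2B)})$ for discs $B$ of a fixed radius \cite[Theorem 8.17]{GT}. Thus, for $j\le M$,
\[
|v_j|\le C\nu^2e^{-2j}\ \text{ in }\R^2,\qquad |v_j|\le C\nu^2e^{-2M-j}\ \text{ in }\omega .
\]
Consequently $v:=(C\nu^2)^{-1}(v_0,\dots,v_{M-1})$, with a larger $C$, satisfies the hypotheses of Proposition \ref{prop:small} with $\lambda=\nu^2$ and $\theta=e^{-2M}$. Since $T\mu=\alpha(M+1)$, inequality \eqref{eq:pos} now gives
\[
\|\Pi_\mu g\|^2\le \exp(T\mu+C\nu^2-2\alpha M)\le\exp(C\mu^2-\alpha M).
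\]
Here $C$ does not depend on $C''$, so the right side is at most $e^{-2\mu}$ if $C''$ is large.
\end{proof}

\subsection{Applications: Almost invertibility and approximation}

\begin{proof}[Proof of Propositions \ref{prop:UCP} and \ref{prop:approx}]
Extend $h\in H^1(\Omega_2)$ to $\tilde h\in H^1(\R^n)$ by an operator that is bounded on both $L^2$ and $H^1$. Then $\|(1-\Pi_\mu)\tilde h\|\le C\mu^{-1}\|h\|_{H^1(\Omega_2)}$. For $g\in L^2(\Omega_2)$ we write $(g,h)=(\Pi_\mu g,\tilde h)+(g,(1-\Pi_\mu)\tilde h)$. Proposition \ref{prop:low} yields
\begin{equation}\label{eq:dual}
|(g,h)|\le e^{C\mu^\sigma}\|h\|\,\|R^ag\|_{L^2(\Omega_1)}+C\mu^{-1}\|h\|_{H^1(\Omega_2)}\|g\| .
\end{equation}
The choice $h=g$, $\mu=2C\|g\|_{H^1(\Omega_2)}/\|g\|$ proves Proposition \ref{prop:UCP}.

For Proposition \ref{prop:approx} take $\mu=1+C\|h\|_{H^1(\Omega_2)}/\epsilon$ and $\kappa:=e^{C\mu^\sigma}\|h\|$. By \eqref{eq:dual}, the functional $(\kappa R^ag|_{\Omega_1},\epsilon g)\mapsto(g,h)$ has norm at most one with respect to the sum of the two $L^2$ norms. By the Hahn--Banach theorem there are $f\in L^2(\Omega_1;\R^n)$ and $e\in L^2(\Omega_2)$ with $\|f\|\le\kappa$, $\|e\|\le\epsilon$ and $(g,h)=(R^ag,f)+(g,e)$ for all $g\in L^2(\Omega_2)$. This is the claim.
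\end{proof}

\section{Propagation of Smallness in the Plane}\label{sec:plane}

In this section $a$ is as in Proposition \ref{prop:small}. No constant depends on the derivatives of $a$ or on the number of components of a vector. The three ingredients of the proof occupy the first three subsections.

On a disc $B$ of radius $r$ we use the maximum principle \cite[Theorem 8.16]{GT} in the form
\begin{equation}\label{eq:max}
\sup_Bf\le\max_{\p B}f+Cr\|(Lf)_+\|_{L^2(B)}.
\end{equation}
For vectors we apply it to $e\cdot v$ with $|e|=1$. By $\xi$ we denote a standard Gaussian vector. If $F$ is a seminorm and $q\neq0$, then
\begin{equation}\label{eq:Gauss}
\E\big[F(\xi)1_{\{|\xi\cdot q|\le t\}}\big]\le\frac t{|q|}\,\E F(\xi).
\end{equation}
Indeed, the conditional expectation of $F(\xi)$ given $\xi\cdot q$ is even and convex, hence non-decreasing in $|\xi\cdot q|$. Moreover the event has probability at most $t/|q|$.

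\subsection{Closed nodal lines of random projections}

\begin{lem}\label{lem:nodal}
Let $V(x)=\lambda(1+|x|)^{-4}$ and $A\ge1$. Let $v$ be a smooth vector-valued function with $\rho:=|v|>0$ and $|Lv|\le V\rho$ in $\R^2$. Assume that
\begin{equation}\label{eq:growth}
\max_{\p B(x,r)}\rho\ge5\rho(x)\qquad\text{whenever } r\ge A(1+|x|).
\end{equation}
Let $Q$ be an open disc or $\R^2$. Then the expected number of closed curves of $\{\xi\cdot v=0\}$ that lie in $Q$ is at most $C(K,A)\int_QV$.
\end{lem}

\begin{proof}
By monotone convergence we may take $Q$ to be a disc. Put $u:=\xi\cdot v$ and $s:=Lu$. Since $v\ne0$, Sard's theorem shows that $0$ is almost surely a regular value of $u$. Each closed nodal curve in $Q$ is the outer boundary of its own nodal domain $D\Subset Q$, so we count these domains.

Let $r(x)$ be the largest $r\le(1+|x|)/10$ such that $\rho(x)/2\le\rho\le2\rho(x)$ in $B(x,r)$. Note that $V$ is comparable to $V(x)$ in $B(x,3r(x))$. For Lipschitz $\phi\ge0$ with compact support define
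\[
\En(\phi):=\int\rho^2(a\nabla\phi\cdot\nabla\phi+V\phi^2).
\]

\emph{Step 1: A capacity bound.} We claim that $\En(\phi)\ge c\rho(x)^2$ if $\phi\ge1$ at some point of each circle $\p B(x,t)$ with $r(x)/10<t<r(x)/5$.

Normalize $\rho(x)=1$, write $r=r(x)$, and suppose that $\En=\En(\phi)$ is small. By Caccioppoli's inequality, $H:=\phi|\nabla v|+\rho|\nabla\phi|$ satisfies $\|H\|^2\le C\En$. By Fubini's theorem there are circles $S_1,S_2,S_3$ centred at $x$, with radii in $(r/10,r/5)$, $(2r,3r)$ and $(10Ar,20Ar)$, and a radial segment meeting all three, whose union $\Gamma$ satisfies
\[
\int_\Gamma H\le C\sqrt\En,\qquad r\int_{S_2}V\rho^2\phi^2\le C\En .
\]
Pick $z\in S_1$ with $\phi(z)\ge1$. As $|\nabla(\phi\rho)|\le H$, we get $\phi\rho\ge1/4$ on $\Gamma$. Hence $|\nabla v|\le4H\rho$ on $\Gamma$, and it follows that
\[
|v-v(z)|\le C\sqrt\En\ \text{ on }\Gamma,\qquad r^2V(x)\le C\En .
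\]
If $r=(1+|x|)/10$, the first bound contradicts \eqref{eq:growth} on $S_3$. Otherwise we apply \eqref{eq:max} inside $S_2$ and absorb the source term using the second bound. This gives $|v-v(z)|\le C\sqrt\En$ in $B(x,2r)$, which contradicts the maximality of $r$.

\emph{Step 2: A family of flows.} For $y\in Q$ put $B_y:=B(y,r(y)/10)$. Let $Q'$ be a disc containing $\overline Q$ and all the balls $B(y,r(y))$, $y\in Q$. Let $\phi_y\in H_0^1(Q')$ solve
\[
-\dv j_y+V\rho^2\phi_y=|B_y|^{-1}1_{B_y},\qquad j_y:=\rho^2a\nabla\phi_y .
\]
Then $0\le\phi_y\in C^1(\overline{Q'})$, and $\phi_y$ depends measurably on $y$. We extend it by zero. Testing the equation with $\min(\phi_y,t)$ gives
\begin{equation}\label{eq:trunc}
\En(\min(\phi_y/t,1))\le1/t\qquad\text{for }t>0.
\end{equation}
We claim that
\begin{equation}\label{eq:flow}
\phi_y\le C\rho(y)^{-2},\qquad\phi_y\le C\rho^{-2},\qquad\int\frac{|j_y|^2}\rho\le\frac C{\rho(y)} .
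\end{equation}

Outside $B_y$ the function $\phi_y$ is a subsolution and obeys the maximum principle. Let $t$ be its maximum on $\p(2B_y)$. Then $\phi_y\le t$ outside $2B_y$, and every circle centred at $y$ between $B_y$ and $\p(2B_y)$ contains a point where $\phi_y\ge t$. Step 1 and \eqref{eq:trunc} give $t\le C\rho(y)^{-2}$. Estimate \eqref{eq:max} in $2B_y$, for the coefficient $\rho^2a/\rho(y)^2$, completes the first bound.

If $B(x,r(x)/5)$ meets $B_y$, then $\rho(x)\le4\rho(y)$, and the second bound at $x$ follows from the first. If not, every circle centred at $x$ of radius less than $r(x)/5$ contains a point where $\phi_y\ge\phi_y(x)$. The second bound then follows from Step 1 and \eqref{eq:trunc}.

On $\{t/2<\phi_y\le t\}$ we have $\rho\le Ct^{-1/2}$. By \eqref{eq:trunc}, this set contributes at most $Ct^{1/2}$ to $\int|j_y|^2/\rho$. Summation over dyadic $t\le C\rho(y)^{-2}$ proves the third bound.

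\emph{Step 3: An isoperimetric inequality.} With $\mathcal M$ the Hardy--Littlewood maximal operator, define on $Q$
\[
F(x):=\int_Q|s(y)|\,|j_y(x)|^2\,dy+\rho(x)V(x)^{1/2}\,\mathcal M\Big(\frac{1_Q\,s}{\rho V^{1/2}}\Big)(x).
\]
This function is lower semicontinuous in $x$ and a seminorm in $\xi$. We have $\E s^2\le V^2\rho^2$. Hence \eqref{eq:flow}, the Cauchy--Schwarz inequality and the $L^2$ bound for $\mathcal M$ give
\begin{equation}\label{eq:EF}
\int_Q\frac{\E F}\rho\le C\int_QV .
\end{equation}
We show that, for a small constant $c_0$, every nodal domain $D\Subset Q$ with $\int_DV\le c_0$ satisfies
\begin{equation}\label{eq:iso}
1\le C\int_{\p D}\frac F{|\nabla u|}.
\end{equation}
The conormal derivative of $u$ has one sign on $\p D$. Therefore
\[
0<\Phi:=\int_{\p D}|\nabla u|\le K\int_D|s| .
\]
Let $D'$ be the set of $y\in D$ with $|D\cap B_y|\ge|B_y|/2$. For $y\in D'$, the divergence theorem and \eqref{eq:flow} give $\int_{\p D}|j_y|\ge\frac12-Cc_0\ge\frac14$. By the Cauchy--Schwarz inequality, $1\le16\Phi\int_{\p D}|j_y|^2/|\nabla u|$. Multiplying by $|s(y)|$ and integrating yields
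\[
\int_{D'}|s|\le16\,\Phi\int_{\p D}\frac F{|\nabla u|}.
\]

Every $y\in D\setminus D'$ is the centre of a disc of radius less than $r(y)/10$ that is exactly half filled by $D$. By Vitali's lemma we select disjoint such discs $\Delta_i$, with radii $t_i$, such that the discs $5\Delta_i$ cover $D\setminus D'$. On $5\Delta_i$ both $\rho$ and $V$ are comparable to constants, so $\int_{Q\cap5\Delta_i}|s|\le Ct_i^2F(x)$ for all $x\in Q\cap\Delta_i$. By the relative isoperimetric inequality, $\p D\cap\Delta_i$ has length at least $ct_i$. Thus
\[
\int_{D\setminus D'}|s|\le C\sum_i\Big(\int_{\p D\cap\Delta_i}\sqrt F\Big)^2\le C\Big(\int_{\p D}\sqrt F\Big)^2\le C\Phi\int_{\p D}\frac F{|\nabla u|}.
\]
Adding the two estimates and dividing by $\Phi$ proves \eqref{eq:iso}.

\emph{Step 4: Conclusion.} At most $c_0^{-1}\int_QV$ domains have $\int_DV>c_0$. By \eqref{eq:iso} and the coarea formula, the number of the others is at most
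\[
C\int_{Q\cap\{u=0\}}\frac F{|\nabla u|}\le C\liminf_{t\to0}\frac1t\int_{Q\cap\{|u|\le t\}}F .
\]
By Fatou's lemma, \eqref{eq:Gauss} and \eqref{eq:EF}, the expectation of this is at most $C\int_QV$.
\end{proof}

\subsection{Energy bounds from level curves}
We now measure the length of a curve $\gamma$ by $\int_\gamma|\nabla u|$, which we call its \emph{$u$-length}.

\begin{lem}\label{lem:area}
Let $\Sigma\subset\R^2$ be a bounded domain whose boundary consists of finitely many disjoint piecewise smooth Jordan curves without cusps. Let $u\in C^\infty(\overline\Sigma)$ be real with $|u|<\tau$ in $\Sigma$. Suppose that $\p\Sigma$ is divided into $m$ smooth arcs or closed curves, each of which is either
\begin{itemize}
\item a level piece, on which $|u|=\tau$ and $\nabla u\ne0$, or
\item a short piece, of $u$-length at most $4\tau$.
\end{itemize}
Fix $o\in\overline\Sigma$, and let $d(x)$ be the infimum of the $u$-lengths of paths in $\overline\Sigma$ from $o$ to $x$. Then
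\[
\int_{\{d<\tau\}}|\nabla u|^2\le C(K)\,(m\tau^2+\tau I),\qquad I:=\int_\Sigma|Lu| .
\]
\end{lem}

\begin{proof}
By continuity we may assume $o\in\Sigma$.

\emph{Step 1: The boundary.} We claim that for $\varrho\ge\tau$
\begin{equation}\label{eq:length}
\int_{\p\Sigma\cap\{d<\varrho\}}|\nabla u|\le C(m\varrho+I).
\end{equation}
Choose a maximal family $p_1,\dots,p_P$ of interior points of level pieces such that $d(p_i)<\varrho$ and any two points on the same piece are at least $4K^2\varrho$ apart along it, in $u$-length. The left side of \eqref{eq:length} is at most $8K^2\varrho P+4m\tau$. So we need to bound $P$, and may assume $P\ge1$.

Join $o$ to each $p_i$ by a polygonal path of $u$-length less than $\varrho$ that lies in $\Sigma$ except for its endpoint. In the union of these paths take a shortest-path tree. Its leaves include the $p_i$, and any two of them are joined in the tree by a path of $u$-length less than $2\varrho$.

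Let $b\le m$ be the number of boundary curves, of which $b'$ contain some $p_i$. The points cut these $b'$ curves into $P$ arcs. Together with the tree, the arcs form a connected plane graph with $P+1$ faces. Of these faces, $b'$ are components of $\R^2\setminus\overline\Sigma$. Each of the other $P+1-b'$ faces borders at least one arc, and each arc borders exactly one of them. Hence at least $P+2-2b'$ of them border exactly one arc. From these we discard
\begin{itemize}
\item the faces that contain another boundary curve (at most $b-b'$),
\item the faces whose arc contains an endpoint of a piece (at most $m$),
\item the faces whose arc is a whole closed curve (at most $b$).
\end{itemize}
At least $P-4m$ faces remain.

Each remaining face lies in $\Sigma$. Up to edges traversed twice, its boundary consists of a level arc of $u$-length at least $4K^2\varrho$ and a path in the tree. The conormal derivative has one sign on the arc, so the flux of $a\nabla u$ through it has modulus at least $4K\varrho$. The flux through the path has modulus at most $2K\varrho$. Therefore the integral of $|Lu|$ over the face is at least $2K\varrho$. It follows that $P\le4m+I/(2K\varrho)$, which proves \eqref{eq:length}.

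\emph{Step 2: The interior.} Put $\chi:=\exp(-d/(2K^2\tau))$. Since $|\nabla d|\le|\nabla u|$, we have $|u\,a\nabla u\cdot\nabla\chi|\le\chi|\nabla u|^2/(2K)$. Integration by parts against $\chi u$ thus gives
\[
\frac1{2K}\int_\Sigma\chi|\nabla u|^2\le K\tau\int_{\p\Sigma}\chi|\nabla u|+\tau I .
\]
Summing \eqref{eq:length} over $\varrho=\tau,2\tau,\dots$ with the exponential weights bounds the boundary integral by $C(m\tau+I)$.
\end{proof}

\subsection{Comparison functions}
To control what happens far from $B_1$, we will append to $v$ a pair of solutions of polynomial growth. They are variants of the formal powers of Bers.

\begin{lem}\label{lem:w}
There are $\kappa>0$ and $C_*>3$, depending only on $K$, such that for each integer $k\ge2$ there is a smooth $w:\R^2\to\R^2$ with $Lw=0$ and the following properties.
\begin{itemize}
\item[(a)] $|w|\le1$ in $B_1$, and $|w(z)|\ge(|z|^\kappa/C_*)^k$ for $|z|\ge6$.
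\item[(b)] $\max_{\p B(x,r)}|w|\ge10|w(x)|$ whenever $r\ge C_*(1+|x|)$.
\item[(c)] For $\eta\ne0$, the function $\eta\cdot w$ is near infinity the real part of a holomorphic function with a pole of order exactly $k$ at infinity.
\end{itemize}
\end{lem}

\begin{proof}
Consider the real vector space of all $f=u+i\tilde u$ with $Lu=0$, $\nabla\tilde u=(a\nabla u)^\perp$ and $f=O(|z|^k)$ at infinity. Such functions are quasiregular, and holomorphic near infinity. Every harmonic polynomial $p$ of degree at most $k$ gives such a function with $u=p+\psi$: solve $L\psi=\dv((a-\Id)\nabla p)$ with $\nabla\psi\in L^2$, and note that $\psi$ is bounded. Together with the imaginary constants, this shows that the space has dimension at least $2k+2$.

Fix distinct $z_1,\dots,z_k\in B_1$. The subspace $\mathcal F$ of functions vanishing at these points has dimension at least two. By Sto\"ilow factorization, every non-zero $f\in\mathcal F$ is an entire function of a quasiconformal homeomorphism $\chi$ of the plane, with distortion depending only on $K$ \cite[Chapter 5]{AIM09}. The entire function must be a polynomial whose degree is the order of the pole of $f$. This order is at most $k$, and $f$ has $k$ zeros. Hence the order is $k$ and $f=c\prod_j(\chi-\chi(z_j))$.

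By quasisymmetry \cite[Chapter 3]{AIM09}, $|\chi(x)-\chi(y)|/|\chi(z)-\chi(y)|\le C\max(t^\kappa,t^{1/\kappa})$ for $t=|x-y|/|z-y|$. With $z_*=(2,0)$ we obtain
\begin{equation}\label{eq:qs}
\sup_{B_1}|f|\le C^k|f(z_*)|,\qquad
|f(x)|\le C^k\Big(\frac{1+|x|}{|z|}\Big)^{\kappa k}|f(z)|\quad\text{if }|z|\ge2(1+|x|).
\end{equation}
Evaluation at $z_*$ is injective on $\mathcal F$, hence bijective onto $\mathbb C$. Let $f_\eta\in\mathcal F$ have the value $\eta$ at $z_*$, and define $w$ by $\eta\cdot w=C^{-k}\re f_\eta$. Then (c) and the first part of (a) hold.

For each $z$ there is a unit vector $\eta$ with $f_\eta(z)$ real. Thus $|w(z)|\ge C^{-k}|f_\eta(z)|$, and \eqref{eq:qs} with $x=z_*$ completes (a). For (b), choose a unit vector $\eta$ with $\eta\cdot w(x)=|w(x)|$. On $\p B(x,r)$ the function $f_\eta$ has winding number $k$, so it is real at some point $z$. Now apply \eqref{eq:qs} again.
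\end{proof}

\subsection{Proof of Proposition \ref{prop:small}}
We fix a large constant $C_0=C_0(K,\omega)$, to be specified in Step 3, and put $\epsilon:=1/(4C_0)$ and $k:=\lceil\epsilon\log(1/\theta)\rceil$. We may assume $k\ge2+4/\kappa$, since otherwise $\theta$ is bounded below and the claim is trivial. The constants $C_1,C_2,C_3$ may depend on $\epsilon$.

\emph{Step 1: The random function.} Take $w$ from Lemma \ref{lem:w} and multiply it by $\theta$. Let $r_*\ge6$ satisfy $r_*^\kappa\ge C_*e^{1/\epsilon}$. Then
\[
|w|\le\theta\ \text{ in }B_1,\qquad|w(x)|\ge(|x|/r_*)^4\ \text{ for }|x|\ge r_* .
\]
For $t\in[\theta,1]$ the vector $(v,w,t)$ therefore satisfies the hypotheses of Lemma \ref{lem:nodal}, with $V=C_1\lambda(1+|x|)^{-4}$ and $A=A(K,\epsilon)$. Here \eqref{eq:growth} follows from Lemma \ref{lem:w}(b) and the lower bound for $|w|$.

Let $u:=\xi\cdot(v,w)$. Let $n_Q(\tau)$ be the number of closed curves of $\{|u|=\tau\}$ in $Q$, and put
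\[
Y_Q(\tau):=n_Q(\tau)+\frac1\tau\int_{Q\cap\{|u|\le\tau\}}|Lu| .
\]
Then
\begin{equation}\label{eq:EY}
\E\int_t^{2t}Y_Q(\tau)\frac{d\tau}\tau\le C(K,\epsilon)\int_QV\qquad\text{for }t\in[\theta,1].
\end{equation}
Indeed, a Gaussian projection of $(v,w,t)$ has the form $u+\xi_0t$, and the density of $\xi_0$ is bounded below on $1\le|\xi_0|\le2$. So Lemma \ref{lem:nodal} bounds the first term. For the second, \eqref{eq:Gauss} gives
\[
\E\big[|Lu|1_{\{|u|\le\tau\}}\big]\le|Lv|\min\Big(1,\frac{\tau}{|(v,w)|}\Big)\le2\tau V .
\]

\emph{Step 2: Choice of the direction.} For a circle $S$ put $[u]_S:=\max_S|u|+\int_S|\nabla u|$. By Caccioppoli's inequality in $\omega$ there is a circle $S_0\subset\omega$, of radius comparable to that of $\omega$, with $\E[u]_{S_0}\le C\sqrt\lambda\,\theta$.

Fix $x_0\in B_1$. Put $Q_0:=\R^2$, $m_0:=k$, and, for $j\ge1$, $Q_j:=B(x_0,2\cdot4^{-j})$, $m_j:=1$. With $C_3\gg C_2\gg1$ define
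\[
t_0:=C_2\sqrt\lambda\,\theta,\qquad t_{j+1}:=e^{\ell_j}t_j,\qquad\ell_j:=C_0m_j+C_34^{-j}\lambda .
\]
Then $\sum_{j<k}\ell_j\le2C_0k+2C_3\lambda$, and hence $t_k\le e^{C\lambda}\theta^{1/2}$. If $t_k>1$, the proposition holds trivially with $\alpha\le1/2$. So we assume $t_k\le1$.

By \eqref{eq:EY}, the expectation of $\int_{t_j}^{t_{j+1}}Y_{Q_j}\,d\tau/\tau$ is at most $C(K,\epsilon)16^{-j}\lambda\ell_j$. Moreover, $|u(x_0)|\ge|v(x_0)|/2$ with probability greater than $1/2$. If $C_2$ is large, Markov's inequality therefore provides a $\xi$, with non-zero $w$-component, such that
\begin{gather*}
|u(x_0)|\ge|v(x_0)|/2,\qquad[u]_{S_0}\le t_0,\qquad\|Lu\|_{L^2(Q_k)}\le C_24^{-k}\lambda,\\
\int_{t_j}^{t_{j+1}}Y_{Q_j}(\tau)\frac{d\tau}\tau\le C_24^{-j}\lambda\ell_j\qquad\text{for }0\le j<k .
\end{gather*}
We fix this $\xi$.

\emph{Step 3: A chain of circles.} We construct circles $S_1,\dots,S_k$ centred at $x_0$, where $S_j$ has radius in $(4^{-j},2\cdot4^{-j})$ and $[u]_{S_j}\le t_j$.

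Suppose that $S_j$ is given. Let $U_0:=\overline{B_2}$, and for $j\ge1$ let $U_j$ be the closed disc bounded by $S_j$. Fix $o\in S_j$, and let $d$ be the distance from $o$ within $U_j$, measured in $u$-length. Then $d\le t_j$ on $S_j$, and $|u|\le t_j+d$ in $U_j$. We claim that for almost every $\tau\ge2t_j$
\begin{equation}\label{eq:level}
\int_{U_j\cap\{d<\tau/2\}}|\nabla u|^2\le C(K)\,\tau^2\big(Y_{Q_j}(\tau)+m_j\big).
\end{equation}
Let $\pm\tau$ be regular values of $u$. Paths from $o$ of $u$-length less than $\tau/2$ stay in $\{|u|<\tau\}$.

For $j\ge1$ we apply Lemma \ref{lem:area} to the component of $\{|u|<\tau\}\cap\operatorname{int}U_j$ adjacent to $S_j$. Its boundary consists of the short piece $S_j$ and at most $n_{Q_j}(\tau)$ closed level curves.

For $j=0$ we take the component containing $o$ of $\{|u|<\tau\}\cap B$, where $B$ is a very large disc centred at the origin. Near infinity $v$ and $\Delta v$ are bounded, and hence so is $\nabla v$. By Lemma \ref{lem:w}(c), the set $\p B\cap\{|u|\le\tau\}$ thus consists of $2k$ arcs. On each of them $u$ is monotone and $|\nabla u|$ is at most twice the modulus of the tangential derivative. These arcs are short pieces, and exactly $2k$ level arcs end at them. So Lemma \ref{lem:area} applies with $m\le n_{Q_0}(\tau)+4k$. This proves \eqref{eq:level}.

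Let $G:=|\nabla u|/\max(d,t_j)$ on $U_j\cap\{d<t_{j+1}/4\}$, and $G:=0$ elsewhere. Integrating \eqref{eq:level} against $\tau^{-3}d\tau$ over $(2t_j,t_{j+1})$ gives
\[
\|G\|^2\le C(K)(m_j+C_24^{-j}\lambda)\,\ell_j\le C(K)\Big(\frac1{C_0}+\frac{C_2}{C_3}\Big)\ell_j^2 .
\]
By Fubini's theorem we can choose $S_{j+1}$, and a chord of $U_j$ meeting both $S_j$ and $S_{j+1}$, such that their union $\Gamma$ satisfies $\int_\Gamma G\le C(\omega)\|G\|$. We now fix $C_0$, and then $C_3$, so large that this is at most $\ell_j/4$.

Along any curve, $G$ bounds the derivative of $\log d$ as long as $t_j<d<t_{j+1}/4$. Hence $d\le e^{\ell_j/4}t_j$ on $\Gamma$, and
\[
[u]_{S_{j+1}}\le e^{\ell_j/4}t_j\,(2+\ell_j/4)\le t_{j+1}.
\]

\emph{Step 4: Conclusion.} Applying \eqref{eq:max} to $\pm u$ inside $S_k$, we find
\[
|v(x_0)|\le2|u(x_0)|\le2t_k+C\lambda16^{-k}\le e^{C\lambda}\theta^{1/2}+C\lambda\theta^\epsilon .
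\]
This proves the proposition with $\alpha=\epsilon$.\qed

\section{Optimality of the Estimates}\label{sec:opt}

We turn to Proposition \ref{prop:opt}. Suppose that Proposition \ref{prop:approx} holds with some exponent. Taking $h=g$ and $\epsilon=\|g\|/2$ gives $\|g\|^2\le2\|f\|\,\|R^ag\|_{L^2(\Omega_1)}$, and thus \eqref{eq:main} with the same exponent. It is therefore enough to disprove \eqref{eq:main}.

\subsection{Exponents below one}

\begin{proof}[Proof of Proposition \ref{prop:opt}(a)]
Let $\delta>0$ be small and fixed, and let $M$ be a large integer. Put
\[
P(x):=\sum_{j=M}^{3M}\binom{3M}jx^j(1-x)^{3M-j},\qquad p(s):=P\Big(1-\frac{\sin^2(\delta s/M)}{(\delta s/M)^2}\Big).
\]
On $[0,1]$ we have $0\le P(x)\le\min(1,8^Mx^M)$, and $P(x)\ge1/2$ for $x\ge1/2$. Hence $0\le p\le1$ on $\R$, and $p(s)\ge1/2$ for $s\ge2M/\delta$. The function $\tilde p(s):=s^{-2M}p(s)$ is even and entire of exponential type $6\delta$, with $|\tilde p|\le(2\delta/M)^{2M}$ on $\R$.

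Fix $x_0\in\Omega_2$ and $\varphi\in C_c^\infty(B_1)$ with $\|\p_1\varphi\|=1$. Let $g_0:=\nu^{n/2}(\p_1\varphi)(\nu(\cdot-x_0))$. Since $|(g_0,\psi)|\le C\nu^{-1}\|\nabla\psi\|$, we have $\|\Pi_\mu g_0\|\le C\mu/\nu$. For $\nu=C'M/\delta$ with $C'$ large, the function $g:=p(\sqrt L)g_0$ thus satisfies $\|g\|\ge1/4$ and $\|g\|_{H^1}\le C\nu$.

Moreover $g=L^M\tilde g$ with $\tilde g:=\tilde p(\sqrt L)g_0$. By the Paley--Wiener theorem and finite speed of propagation, $\tilde g$ is supported in $\Omega_2$. Since $L$ is local, we obtain in $\Omega_1$
\[
R^ag=\frac2\pi\int_0^\infty\nabla(L+\tau^2)^{-1}L^M\tilde g\,d\tau=\frac2\pi\int_0^\infty(-\tau^2)^M\nabla(L+\tau^2)^{-1}\tilde g\,d\tau .
\]
The off-diagonal estimate \cite[Lemma 2.1]{AHLMT02} states that $\|\nabla(L+\tau^2)^{-1}\tilde g\|_{L^2(\Omega_1)}\le C\tau^{-1}e^{-c\tau}\|\tilde g\|$. Hence $\|R^ag\|_{L^2(\Omega_1)}\le C(4\delta/c)^{2M}\le Ce^{-M}$ for small $\delta$. As $M\to\infty$, this contradicts \eqref{eq:main} for $\sigma<1$.
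\end{proof}

\subsection{Exponents below two in the plane}

\begin{proof}[Proof of Proposition \ref{prop:opt}(b)]
Choose $\beta\in(0,1/2)$ with $\sigma(1-\beta)<1$. Constants may depend on $\beta$.

\emph{Step 1: A snowflake annulus.} Romney and Vellis \cite{RV17} proved that for $0\le\gamma<1$ the Grushin plane, with metric $dx_1^2+|x_1|^{-2\gamma}dx_2^2$, is bi-Lipschitz homeomorphic to $\R^2$. For $\gamma=\beta/(1-\beta)$, a change of the variable $x_1$ identifies it, up to a constant factor, with $\mathbb C$ equipped with the length element $|\im\zeta|^{-\beta}|d\zeta|$. We thus obtain a quasiconformal map $\Psi_0$ of $\mathbb C$ with
\[
|D\Psi_0(\zeta)|\sim|\im\zeta|^{-\beta},\qquad\Psi_0(-i)=0,\qquad|\Psi_0(\zeta)|\sim|\zeta+i|^{1-\beta}\ \text{ for }|\zeta+i|\ge c .
\]
On the cylinder $\mathcal C:=(\R/2\pi\mathbb Z)\times\R$ write $z=x+iy$. For $|y|<1$ put $\zeta=\tan(z/2)$ and $\Psi(z):=1/\Psi_0(\zeta)$. With $\varkappa=|\cos(z/2)|$ we have
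\[
|\zeta+i|\sim\varkappa^{-1},\qquad|\im\zeta|\sim|y|\varkappa^{-2},\qquad|d\zeta/dz|\sim\varkappa^{-2}.
\]
Hence $\Psi$ maps $\{|y|<1\}$ quasiconformally onto a bounded planar domain $\mathcal A$, with Jacobian $J\sim|y|^{-2\beta}$. We set $J:=|y|^{-2\beta}$ on the rest of $\mathcal C$.

\emph{Step 2: An eigenfunction.} Let $q$ be a large even integer and $\lambda:=q^{2-2\beta}$. We construct a Lipschitz function $u$ and a vector field $X$ on $\mathcal C$ with
\begin{equation}\label{eq:X}
-\dv X=\lambda Ju,\qquad X\cdot\nabla u\ge c(|X|^2+|\nabla u|^2),
\end{equation}
where $c$ is independent of $q$. Then $X=b\nabla u$ for the symmetric, uniformly elliptic matrix
\[
b:=\frac{X\otimes X}{X\cdot\nabla u}+\Id-\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}.
\]
Up to the value of $c$, the inequality in \eqref{eq:X} is invariant under quasiconformal changes of coordinates, if $X$ is transformed so as to preserve fluxes.

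Divide $\mathcal C$ into $q$ strips, parametrized by
\[
x=\frac\pi q(2m+s),\qquad y=\frac\pi q(1+t),\qquad|s|<1,\quad t\in\R,\quad0\le m<q .
\]
On each of them $\lambda J\,dx\,dy=W\,ds\,dt$ with $W\sim|1+t|^{-2\beta}$. The map $(s,t)\mapsto(se^{-|t|},\sgn(t)(1-e^{-|t|}))$ sends the strip quasiconformally onto the unit ball of the $\ell^1$ norm. We follow it by the $1$-homogeneous bi-Lipschitz map onto the unit disc that has constant speed on the boundary. In the resulting polar coordinates $(r,\vartheta)$,
\[
r=1-(1-|s|)e^{-|t|},\qquad|d\vartheta|=\tfrac\pi2e^{-|t|}|dt|\ \text{ on }\{s=\pm1\}.
\]
Put $u_m:=1-r^2$. Write the image of the measure $Wu_m\,ds\,dt$ as $\varrho\,dr\,d\vartheta$, and let $P(r):=\int_0^{2\pi}\varrho\,d\vartheta$. Then
\[
P(r)\sim(1-r^2)\int_{|t|<-\log(1-r)}|1+t|^{-2\beta}e^{|t|}\,dt .
\]
Since $2\beta<1$, we have $P(r)\le Cr$ for all $r$, and $P(r)\ge cr$ for $r\le1/2$. On the disc define
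\[
X_m:=-\Big(\frac1{2\pi r}\int_0^rP\Big)e_r-\Big(\int_0^\vartheta\Big(\varrho(r,\vartheta')-\frac{P(r)}{2\pi}\Big)d\vartheta'\Big)e_\vartheta .
\]
Then $-r\dv X_m=\varrho$, $|X_m|\le Cr$ and $X_m\cdot\nabla u_m\ge cr^2$. So \eqref{eq:X} holds in the strip.

On the unit circle the radial component of $X_m$ is a constant $-c_m$, with $c_m\sim1$. On the $m$th strip we set $(u,X):=(-1)^mc_m^{-1}(u_m,X_m)$. The function $u$ vanishes on the common sides of the strips, and the normal fluxes of $X$ match there. Thus \eqref{eq:X} holds on $\mathcal C$. Moreover, $|u|+|\nabla u|\le Cqe^{-q|y|/\pi}$.

\emph{Step 3: Conclusion.} On $\mathcal A$ let $a:=(J^{-1}D\Psi\,b\,D\Psi^T)\circ\Psi^{-1}$, and extend it arbitrarily as a uniformly elliptic coefficient. Let $\chi\in C_c^\infty(-1,1)$ equal one on $[-\frac12,\frac12]$, and put $g:=(\chi(y)u)\circ\Psi^{-1}$. Then $g\in H^1(\R^2)$ is supported in $\mathcal A$, and $\|g\|\ge c/q$. For $\varphi\in H^1(\R^2)$ and $\tilde\varphi=\varphi\circ\Psi$, equation \eqref{eq:X} gives
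\[
|\langle(L-\lambda)g,\varphi\rangle|=\Big|\int u\,b\nabla\chi\cdot\nabla\tilde\varphi-\tilde\varphi\,b\nabla u\cdot\nabla\chi\Big|\le Ce^{-cq}\|\varphi\|_{H^1}.
\]
Since $|\sqrt s-\sqrt\lambda|\le|s-\lambda|/\sqrt{s+1}$ for $s\ge0$, the spectral theorem yields $\|(\sqrt L-\sqrt\lambda)g\|\le Ce^{-cq}$. Also $\nabla g-\sqrt\lambda R^ag=R^a(\sqrt L-\sqrt\lambda)g$. Consequently
\[
\|g\|_{H^1}\le Cq^{1-\beta}\|g\|,\qquad\|R^ag\|_{L^2(\R^2\setminus\mathcal A)}\le Ce^{-cq}\|g\| .
\]

Finally, choose disjoint discs in $\Omega_2$ with radii comparable to $4^{-j}$. In the $j$th disc place a rescaled copy of this construction with $q=q_j:=2^{j^2}$, and put $a=\Id$ elsewhere. The ellipticity of $a$ is uniform in $j$, and rescaling only costs factors $q_j^{o(1)}$. We obtain functions $g_j$ with
\[
\|g_j\|_{H^1}\le q_j^{1-\beta+o(1)}\|g_j\|,\qquad\|R^ag_j\|_{L^2(\Omega_1)}\le Ce^{-cq_j}\|g_j\| .
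\]
As $\sigma(1-\beta)<1$, this contradicts \eqref{eq:main}.
\end{proof}

\subsection{The higher dimensional situation}

\begin{proof}[Proof of Proposition \ref{prop:opt}(c)]
For $n\ge3$, Filonov \cite{Fil01} constructed a real symmetric elliptic $a$, H\"older continuous of every order below one, and a non-zero $g\in C_c^\infty(\R^n)$ with $Lg=\lambda g$ for some $\lambda>0$. After a translation and a dilation, $g$ is supported in $\Omega_2$. Then $R^ag=\lambda^{-1/2}\nabla g$ vanishes in $\Omega_1$.
\end{proof}

\end{document}
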